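# Mixed three-body contact and scale anomaly of a Fermi gas with laser-dressed $s$- and $p$-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser field can bring a $p$-wave Feshbach resonance of $^{40}$K into overlap with an $s$-wave resonance. The universal relations known for this gas [F. Qin, Phys. Rev. A **98**, 053621 (2018)] are sums of separate $s$- and $p$-wave two-body terms. We derive the leading term that requires both interactions, treating the $s$-wave interaction exactly and the $p$-wave effective range $R$ to first order. The coupling between a $p$-wave molecule and an atom of the other spin runs logarithmically, which introduces a three-body parameter and a mixed three-body contact tensor. This contact produces a $q^{-5}$ tail in both momentum distributions, an $\omega^{-2}$ tail in both radio-frequency spectra, and an anomaly in the pressure relation and the virial theorem. All these coefficients, including their angular dependence, are obtained in closed form and are independent of the laser dressing. We also find a universal molecule-atom reaction rate, an $R\ln R$ term in the third virial coefficient, and the $s$-wave contact induced by $p$-wave molecules.

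## I. Introduction

In a two-component gas of $^{40}$K, a $p$-wave resonance between spin-up atoms lies a few gauss from the $s$-wave resonance between opposite spins. Optical dressing of the closed-channel molecule can close this gap [1], so that one atom takes part in two resonant interactions at once.

Short-distance correlations in resonant gases are summarized by contacts. These were introduced for $s$-wave interactions by Tan [2], rederived with the operator-product expansion (OPE) [3,4], and extended to $p$-wave interactions [5–8]. Qin, Cui, and Yi [9] treated coexisting interactions. Qin [10] added the laser dressing and the center-of-mass motion, and obtained the momentum tail through $q^{-4}$ with the associated thermodynamic relations. In these works every contact belongs to one partial wave, because the two interactions do not mix in a two-body collision.

In this work, we calculate how they mix in a three-body collision. A $p$-wave molecule dissociates virtually into two fast spin-up atoms, which then scatter repeatedly from a nearby spin-down atom. We sum this process exactly at short distances. The main result is Eq. (22), which carries the tail of Ref. [10] to order $q^{-5}$. The same process corrects the pressure relation and the virial theorem of that work.

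Our results relate to earlier studies in three ways.

First, the center-of-mass terms of Refs. [7,8,10] also give odd powers of $1/q$, but those terms are odd under $\mathbf q\to-\mathbf q$. The term found here is even and survives an angular average. The $s$-$p$ contact of Ref. [11] is a two-body quantity that relies on spin-orbit coupling in one dimension, whereas ours needs no broken symmetry.

Second, Efimov physics gives bosons log-periodic $q^{-5}$ and $\omega^{-2}$ tails [12,13], and we use the matching method of those papers. Equal-mass fermions with only $s$-wave interactions have a three-body contact as well [14], which has now been measured [15]. Its scaling dimension is $8.545$, so it cannot enter at $q^{-5}$. Our tail has no log-periodicity and, to our knowledge, has not been derived before.

Third, trimers of the present three-body system have been computed numerically [16,17]. We instead solve its short-distance limit analytically. The expansion in $R$ is that of narrow-resonance theory [18]. A field weakly coupled to unitary fermions, with a logarithmically running coupling, also appears in the theory of halo nuclei by Hongo and Son [19].

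Section II defines the model and Sec. III renormalizes it. Section IV derives the momentum tails and Sec. V the other universal relations. Section VI treats the normal state, Sec. VII gives estimates for $^{40}$K, and Sec. VIII summarizes. The integrals are evaluated in the Appendix.

## II. Model

We set $\hbar=m=k_B=1$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. With Cartesian molecular fields $\varphi_i$, $i=x,y,z$, the Lagrangian density is

$$
\begin{aligned}
\mathcal L={}&\sum_\sigma\psi_\sigma^\dagger\Big(i\partial_t+\frac{\nabla^2}{2}\Big)\psi_\sigma-u_s\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow
+\sum_i\varphi_i^\dagger\big[\mathcal E-\nu_i-\Sigma_i(\mathcal E)\big]\varphi_i\\
&-\sum_i\frac{g_i}{\sqrt2}\big(\varphi_i^\dagger\mathcal Y_i+\text{H.c.}\big)-\sum_i u_i\,\varphi_i^\dagger\psi_\downarrow^\dagger\psi_\downarrow\varphi_i .
\end{aligned}\tag{1}
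$$

Here $\mathcal E=i\partial_t+\nabla^2/4$ is the energy in the molecular rest frame. The operator $\mathcal Y_i(\mathbf Q)=\int_{\mathbf k}k_i\,\psi_{\uparrow}(\mathbf Q/2-\mathbf k)\psi_{\uparrow}(\mathbf Q/2+\mathbf k)$ annihilates a $p$-wave pair. The laser, with Rabi frequency $\Omega_i$ and detuning $\delta_i$, couples the molecule to an excited level of energy $\nu_e$ and width $\gamma_e$. It gives the self-energy

$$
\Sigma_i(\mathcal E)=\frac{|\Omega_i|^2}{4(\mathcal E-\nu_e+\delta_i+i\gamma_e/2)} .\tag{2}
$$

Equation (1) is the model of Ref. [10] with one added term, $u_i$. We show below that renormalization requires it.

As in Refs. [3,10,13], we take the OPE as the framework: its coefficients do not depend on the state, so they can be fixed in few-body states. We calculate them to order $g_i^2$ and to all orders in the $s$-wave interaction. The expectation values that they multiply are not expanded.

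## III. Interaction renormalization

### A. $s$ wave

With a momentum cutoff $\Lambda$, the scattering length $a_s$ is fixed by $1/u_s=1/(4\pi a_s)-\Lambda/(2\pi^2)$. Equivalently, an opposite-spin pair wave function with tail $A/k^2$ obeys

$$
\int_{\mathbf k}^{\rm reg}\psi(\mathbf k)=-\frac{A}{4\pi a_s},\tag{3}
$$

where "reg" removes the linear divergence.

### B. $p$ wave

The pair bubble adds $-ig_i^2\mathcal E^{3/2}/(12\pi)$ to the molecular energy. Its power divergences are absorbed into $\nu_i$ and the normalization of $\varphi_i$, and all parameters below are the renormalized ones. Without the laser, matching to $k^3\cot\delta=-1/v_i-k^2/R_i$ gives

$$
g_i^2=12\pi R_i,\qquad \nu_i=-R_i/v_i .\tag{4}
$$

Order $g_i^2$ therefore means first order in $R_i$. We define $\Phi_i=\sqrt{R_i}\,\varphi_i$.

For a far-detuned laser, $\Sigma_i$ is linear in $\mathcal E$. It shifts $\nu_i$, multiplies $R_i$ by $[1-\Sigma_i'(0)]^{-1}$, and leaves $\Phi_i$ unchanged. Whenever we use $\nu_i$, $v_i$, or $R_i$ as physical parameters, we mean these dressed values and neglect $\gamma_e$.

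### C. Mixed three-body channel

Consider the $\uparrow\uparrow\downarrow$ sector at energy $E$ and zero total momentum. Let $\chi_i(\mathbf k_3)$ be the amplitude for a molecule and a spin-down atom of momentum $\mathbf k_3$. Let $\Psi$ be the three-atom amplitude, antisymmetric in the spin-up momenta $\mathbf k_1,\mathbf k_2$. The open-channel Schrödinger equation gives $\Psi=\Psi_0+\Psi_1$, with

$$
\Psi_0=-\frac{\sum_i g_i k_{12,i}\,\chi_i(\mathbf k_3)}{\varepsilon-E},\qquad
\Psi_1=\frac{A(\mathbf k_2)-A(\mathbf k_1)}{\varepsilon-E}.\tag{5}
$$

Here $\mathbf k_{12}=(\mathbf k_1-\mathbf k_2)/2$ and $\varepsilon=k_1^2+k_2^2+\mathbf k_1\cdot\mathbf k_2$. The function $A(\mathbf k)$ is the amplitude of an $s$-wave pair with a spin-up spectator of momentum $\mathbf k$.

Imposing Eq. (3) on the pair (1,3) gives a Skorniakov–Ter-Martirosian equation [20] with a source,

$$
\Big[\mathcal T(E)-\frac1{4\pi a_s}\Big]A=S,\tag{6}
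$$

$$
\begin{aligned}
\mathcal T(E)A(\mathbf k)&=\frac{\sqrt{3k^2/4-E}}{4\pi}A(\mathbf k)+\int_{\mathbf p}\frac{A(\mathbf p)}{k^2+p^2+\mathbf k\cdot\mathbf p-E},\\
S(\mathbf k)&=\int_{\mathbf p}\frac{\sum_i g_i(\mathbf k+\mathbf p/2)_i\,\chi_i(\mathbf p)}{k^2+p^2+\mathbf k\cdot\mathbf p-E}.
\end{aligned}\tag{7}
$$

Neither $\nu_i$ nor $\Sigma_i$ appears in Eqs. (5)–(7). The laser affects $\chi_i$, but not the short-distance coefficients that multiply it.

At large $k$, the source tends to $\mathbf X\cdot\mathbf k/k^2$, where $X_i=g_i\int_{\mathbf p}\chi_i(\mathbf p)$. The operator $\mathcal T(0)$ maps $k^{s-2}\,\mathbf X\cdot\hat{\mathbf k}$ to $\Delta(s)\,k^{s-1}\,\mathbf X\cdot\hat{\mathbf k}/(4\pi^2)$, with

$$
\Delta(s)=\frac{\sqrt3\pi}{2}+\frac{4\pi}{\sin\pi s}\int_{\pi/3}^{2\pi/3}\!d\theta\,\cos\theta\,\sin s\theta .\tag{8}
$$

This follows from $\int_0^\infty x^s dx/(1+2x\cos\theta+x^2)=\pi\sin s\theta/(\sin\theta\sin\pi s)$. The first zeros of $\Delta(s)$ are $s=\pm s_1$, where $s_1=1.7727$ is the known three-fermion exponent. The other partial waves have larger exponents [21].

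The source corresponds to $s=0$, where

$$
\Delta\equiv\Delta(0)=\frac72\,\xi-4=2.3483,\qquad \xi\equiv\frac{\pi}{\sqrt3}.\tag{9}
$$

The terms containing $\mathbf p$, $1/a_s$, or $E$ are smaller by at least one power of $k$. The admissible homogeneous solutions are smaller by $k^{-s_1}$. Hence, up to logarithms in the remainder,

$$
A(\mathbf k)=\frac{4\pi^2}{\Delta}\,\mathbf X\cdot\mathbf f(\mathbf k)+O(k^{-3}),\qquad \mathbf f(\mathbf k)=\frac{\mathbf k}{k^3}.\tag{10}
$$

The equation for $\chi_i$ contains $g_i\int_{\mathbf k_{12}}k_{12,i}\Psi$. The part $\Psi_0$ gives the two-body bubble, and the two terms of $\Psi_1$ contribute equally to a molecule-atom interaction. At zero relative momentum and order $R_i$, the molecule-atom $T$ matrix is

$$
U_i=u_i-2\Big\langle S_i\Big|\Big[\mathcal T(E)-\frac{1}{4\pi a_s}\Big]^{-1}\Big|S_i\Big\rangle,\qquad S_i(\mathbf k)=\frac{g_ik_i}{k^2-E},\tag{11}
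$$

evaluated at $E=\nu_i$. By Eq. (10), the second term behaves as $-2g_i^2(4\pi^2/\Delta)\int_{\mathbf k}k_i^2/k^5$ and diverges logarithmically. A finite result requires

$$
u_i=cR_i\ln\frac{\Lambda}{\Lambda_i}+\text{const}\times R_i,\qquad c=\frac{16\pi}{\Delta}=21.405 .\tag{12}
$$

Thus the two-body parameters do not determine the system even at first order in $R_i$. A three-body parameter $\Lambda_i$ is needed. It depends on short-range physics, as do the trimers of Ref. [16].

### D. Molecule-atom scattering

At $1/a_s=0$, the only low-energy scale in Eq. (11) is $\kappa=\sqrt{-\nu_i-i0}$. We fix the regulator-dependent constant in Eq. (12) by writing

$$
U_i=-cR_i\ln\frac{\Lambda_i}{\kappa},\qquad a_{{\rm md},i}=\frac{U_i}{3\pi}=-2.271\,R_i\ln\frac{\Lambda_i}{\kappa}.\tag{13}
$$

Here $a_{{\rm md},i}$ is the molecule-atom scattering length. For a quasibound molecule, $\nu_i>0$, we have $-2\,{\rm Im}\,U_i=\pi cR_i$. Its width therefore increases by $\pi cR_in_\downarrow$ in a dilute spin-down gas.

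At $\nu_i=0$ and $a_s<0$, dimensional analysis gives instead

$$
U_i=-cR_i\ln(\eta\Lambda_i|a_s|),\tag{14}
$$

where $\eta$ is a pure number that we will not need.

The integral kernel of $\mathcal T(0)$ is negative in the $l=1$ sector. Its Mellin transform is therefore largest in modulus at $s=0$, so $\Delta(s)\ge\Delta>0$ for imaginary $s$, and $\mathcal T(0)$ is positive. It follows that Eq. (11) is analytic in $1/a_s$ away from the positive real axis.

Since $\mathcal T$ decreases with $E$, the prescription $E+i0$ is equivalent to $1/a_s+i0$. Continuing Eq. (14) to $a_s>0$ then gives ${\rm Im}\,U_i=-\pi cR_i$. The open inelastic channel is $\varphi_i+{\downarrow}\to(\uparrow\downarrow)+{\uparrow}$, with rate constant

$$
K_i=-2\,{\rm Im}\,U_i=\frac{32\pi^2}{\Delta}\frac{\hbar R_i}{m}=134.5\,\frac{\hbar R_i}{m}.\tag{15}
$$

This holds when $|\nu_i|$ and the collision energy are much smaller than $1/a_s^2$. It is independent of both $a_s$ and $\Lambda_i$.

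The logarithm extends to unequal masses. Let $\mu$ be the $\uparrow\downarrow$ reduced mass and $\sin\vartheta=m_\uparrow/(m_\uparrow+m_\downarrow)$. Then $\varepsilon=(k_1^2+k_2^2+2\sin\vartheta\,\mathbf k_1\cdot\mathbf k_2)/(2\mu)$ and $g_i^2=12\pi R_i/m_\uparrow^2$, and the same steps give

$$
c=\frac{8\pi}{\mu\Delta_\vartheta},\qquad \Delta_\vartheta=\pi\cos\vartheta-\frac{2(\sin\vartheta-\vartheta\cos\vartheta)}{\sin^2\vartheta}.\tag{16}
$$

This diverges at the Efimov threshold $m_\uparrow/m_\downarrow=13.607$ [22]. We keep equal masses from here on.

## IV. Momentum distribution

We normalize $n_\sigma(\mathbf q)$ so that $\int_{\mathbf q}n_\sigma$ counts the open-channel atoms. We take $q$ large compared with $k_F$, $\sqrt T$, $1/|a_s|$, and $\sqrt{|\nu_i|}$.

### A. Contributing operators

At these momenta the $s$-wave interaction is unitary. The fields $\psi_\sigma$ and $\varphi_i$ have dimension $3/2$, and the pair field $d=u_s\psi_\downarrow\psi_\uparrow$ has dimension 2. Three-atom operators have dimension at least $s_1+5/2=4.27$ [21].

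An operator of dimension $\delta$ whose coefficient has order $g^n$ contributes $g^nq^{n/2-\delta}$. It gives a tail only through a connected diagram in which an internal line carries the large momentum. For $n\le2$ and powers through $q^{-5}$, there are three cases.

1. *No molecular field.* Only $d^\dagger d$ and $d^\dagger\nabla d$ contribute. The other operators have $\delta\ge6$ for $n=0$ and $\delta\ge8$ for $n=2$.
2. *One molecular field, $n=1$.* The operator $\varphi^\dagger\mathcal Y$ has $\delta=11/2$, but its only diagram is a tree with no fast line. Including a spin-down atom raises $\delta$ to at least $7.27$.
3. *Two molecular fields, $n=2$.* The operator $\varphi^\dagger\varphi$ and its derivatives give the two-body terms. The operators $\varphi^\dagger\psi_\sigma^\dagger\psi_\sigma\varphi$ have $\delta=6$ and can contribute at $q^{-5}$. For $\sigma=\uparrow$, the only connected diagram is tree-level exchange, again with no fast line. All remaining operators have $\delta\ge7$.

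Exactly one new quantity is left, the mixed three-body contact tensor

$$
D_{ij}=\int d^3r\,\big\langle\Phi_i^\dagger\psi_\downarrow^\dagger\psi_\downarrow\Phi_j\big\rangle .\tag{17}
$$

It is positive semidefinite. We write $D={\rm tr}\,D_{ij}$, $D_\parallel=\hat q_i\hat q_jD_{ij}$, and $D_\perp=D-D_\parallel$, with repeated tensor indices summed.

The two-body terms are known [4–8,10]. In our notation they are

$$
\begin{aligned}
n^{(2)}_\downarrow&=\frac{C_a}{q^4}+\frac{2\hat{\mathbf q}\cdot\mathbf C_Q}{q^5},\qquad
n^{(2)}_\uparrow=n^{(2)}_\downarrow+24\pi\int_{\mathbf Q}\langle B_{\mathbf Q}^\dagger B_{\mathbf Q}\rangle,\\
B_{\mathbf Q}&=\big[(\mathbf q-\mathbf Q/2)^2-\mathcal E\big]^{-1}(\mathbf q-\mathbf Q/2)\cdot\boldsymbol\Phi_{\mathbf Q}.
\end{aligned}\tag{18}
$$

Here $C_a=\int d^3r\langle d^\dagger d\rangle$ and $\mathbf C_Q=\int d^3r\langle d^\dagger(-i\nabla)d\rangle$, and $B_{\mathbf Q}$ is to be expanded in $1/q$. The coefficient of $q^{-j}$ in Eq. (18) has parity $(-1)^j$ under $\mathbf q\to-\mathbf q$.

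We determine the coefficient of $D_{ij}$ in a molecule-atom state with $\chi=O(1)$ and $A=O(g)$. In this state $X_i^*X_j=12\pi D_{ij}$ and $C_a=2\int_{\mathbf k}|A|^2$.

### B. Spin-down atoms

At large $k_3=q$ we have $\chi=O(g^2)$, so only $\Psi_1$ contributes:

$$
n_\downarrow(\mathbf q)=\int_{\mathbf k}\frac{|A(\mathbf k')-A(\mathbf k)|^2}{(\varepsilon_+-E)^2},\qquad
\mathbf k'=-\mathbf k-\mathbf q,\quad \varepsilon_\pm=k^2+q^2\pm\mathbf k\cdot\mathbf q .
$$

The asymptotic form (10) gives an integral even in $\mathbf q$. The odd part comes from small $k$ or $k'$ and reproduces the $\mathbf C_Q$ term.

In the even part, we separate $C_a/q^4$ by adding and subtracting $q^{-4}$ in the two diagonal terms. The remaining integrals converge with Eq. (10) inserted and $E=0$, and these replacements cost $O(q^{-6})$ up to logarithms. We obtain

$$
n_\downarrow-n_\downarrow^{(2)}=2\Big(\frac{4\pi^2}{\Delta}\Big)^2X_i^*X_j\,(P_{ij}-Y_{ij}),\tag{19}
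$$

$$
P_{ij}=\int_{\mathbf k}f_i(\mathbf k)f_j(\mathbf k)\Big[\frac1{2\varepsilon_+^2}+\frac1{2\varepsilon_-^2}-\frac1{q^4}\Big],\qquad
Y_{ij}=\int_{\mathbf k}\frac{f_i(\mathbf k)f_j(\mathbf k')}{\varepsilon_+^2}.\tag{20}
$$

### C. Spin-up atoms

Now $n_\uparrow(\mathbf q)=2\int_{\mathbf k}|\Psi(\mathbf k_1=\mathbf q,\mathbf k_2=\mathbf k)|^2$. The term $|\Psi_0|^2$ is the $p$-wave part of Eq. (18). The term $|\Psi_1|^2$ is treated as above.

In the interference term, $\chi$ keeps $\mathbf k_3$ small, so $\mathbf k_2\simeq-\mathbf q$. This term equals $4\,{\rm Re}\{(-\mathbf X^*\cdot\mathbf q/q^2)(-2A(\mathbf q)/q^2)\}$. Altogether,

$$
n_\uparrow-n_\uparrow^{(2)}=2\Big(\frac{4\pi^2}{\Delta}\Big)^2X_i^*X_j\,(P_{ij}+Z\hat q_i\hat q_j)+\frac{32\pi^2}{\Delta}\frac{|\mathbf X\cdot\hat{\mathbf q}|^2}{q^5},\tag{21}
$$

where $Z=\int_{\mathbf k}[q^{-4}-2\,\mathbf f(\mathbf q)\cdot\mathbf f(\mathbf k)]/\varepsilon_+^2$.

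### D. Coexistence of the two channels

The tensors $P$ and $Y$ each have one eigenvalue along $\hat{\mathbf q}$ and a degenerate pair perpendicular to it. In units of $1/(4\pi^2q^5)$, the Appendix gives

$$
P_\parallel=-\frac{\xi}{2},\quad P_\perp=-\frac{3\xi}{4},\quad Y_\parallel=\frac{8\xi}{3}-4,\quad Y_\perp=2\xi-4,\quad Z=\frac{11\xi}{3}-4 .
$$

Substitution into Eqs. (19) and (21) yields our main result. To first order in $R_i$, and up to logarithms in the remainder,

$$
\boxed{\,n_\sigma(\mathbf q)=n_\sigma^{(2)}(\mathbf q)+\frac{96\pi^3}{\Delta^2}\,\frac{\beta^\parallel_\sigma D_\parallel+\beta^\perp_\sigma D_\perp}{q^5}+O(q^{-6})\,}\tag{22}
$$

$$
\begin{aligned}
\beta_\downarrow^\parallel&=4-\tfrac{19}{6}\xi=-1.744,&\qquad \beta_\downarrow^\perp&=4-\tfrac{11}{4}\xi=-0.988,\\
\beta_\uparrow^\parallel&=\tfrac{103}{6}\xi-20=11.137,& \beta_\uparrow^\perp&=-\tfrac34\xi=-1.360 .
\end{aligned}\tag{23}
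$$

Although spin-down atoms have no $p$-wave interaction, their tail carries the orientation of the $p$-wave molecules. Their new term is negative in every direction whenever $D>0$.

The sum over spins is simple:

$$
\sum_\sigma\big(n_\sigma-n_\sigma^{(2)}\big)=6\pi^2c\;\frac{4D_\parallel-D_\perp}{q^5}.\tag{24}
$$

Two identities check both coefficients of Eq. (24) independently of the integrals $P$, $Y$, and $Z$.

* From Eqs. (5) and (6), the logarithmic part of the kinetic energy is that of $4\langle S|A\rangle-2\langle A|\mathcal T|A\rangle$, namely $cD\ln\Lambda$. Integrating Eq. (24) against $q^2/2$ gives the same value.
* Replace every momentum in the kinetic energy and the $p$-wave vertex by $(1+\zeta)\mathbf k$, with $\zeta$ small, symmetric, and traceless. This is a volume-preserving change of variables, so the logarithm in the energy cannot change. The vertex changes it by $-2c\,\zeta_{ij}D_{ij}\ln\Lambda$. The kinetic energy changes by $\sum_\sigma\int_{\mathbf q}\zeta_{ij}q_iq_jn_\sigma$, for which Eq. (24) gives $+2c\,\zeta_{ij}D_{ij}\ln\Lambda$.

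## V. Universal relations

We normalize the two-body $p$-wave contacts as $C_{v,i}=4\pi\int d^3r\langle\Phi_i^\dagger\Phi_i\rangle$ and $C_{R,i}=4\pi\int d^3r\langle\Phi_i^\dagger\mathcal E\Phi_i\rangle$.

### A. High-frequency radio-frequency spectroscopy

Let the radio-frequency (rf) field transfer spin $\sigma$ to a noninteracting state. We normalize the spectrum $I_\sigma(\omega)$ to the number of open-channel atoms. The operator counting of Sec. IV A applies with $q\to\sqrt\omega$, so $D$ can enter at $\omega^{-2}$.

Let $H_f$ be the final-state Hamiltonian, and let $|J_\sigma\rangle$ be $H_f-E$ acting on the transferred state. Then

$$
I_\sigma(\omega)=\frac{{\rm Im}\,F_\sigma(E+\omega+i0)}{\pi\omega^2},\qquad F_\sigma(z)=\langle J_\sigma|(H_f-z)^{-1}|J_\sigma\rangle .\tag{25}
$$

After the two-body terms are separated, the part of $F_\sigma$ proportional to $D$ is dimensionless and has one overall logarithmic divergence. It therefore equals $L_\sigma\ln(\Lambda/\sqrt{-z})$ plus a real constant, and contributes $L_\sigma/(2\omega^2)$ to the spectrum. We can read off $L_\sigma$ at $z=0$.

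For spin down, $J_\downarrow=A(\mathbf k_2)-A(\mathbf k_1)$, and $H_f$ is free at this order. Apart from a $z$-independent term, $F_\downarrow=-2\langle A|\mathcal T(z)|A\rangle$. Equations (6) and (10) give $L_\downarrow=-cD$.

For spin up, the remaining pair (2,3) still interacts, and

$$
J_\uparrow=\sqrt2\,\Big[A(\mathbf k_2)-\sum_ig_ik_{12,i}\,\chi_i(\mathbf k_3)\Big].
$$

Put $\alpha=4\pi^2/\Delta$. There are three logarithmic terms, each a multiple of $2\int_{\mathbf k}|\mathbf X\cdot\hat{\mathbf k}|^2/k^3$:

* Free propagation of $A$ gives $-\sqrt3\alpha^2/(8\pi)$.
* Interference between the two parts of $J_\uparrow$ gives $2\alpha$.
* Rescattering of the pair gives $+\sqrt3\alpha^2/(8\pi)$. Indeed, Eq. (6) implies $\int_{\mathbf k_2}J_\uparrow/\varepsilon=-\sqrt2\,(\sqrt3k_1/8\pi)A(\mathbf k_1)$, and this is squared and multiplied by the pair propagator $8\pi/(\sqrt3k_1)$.

The first and third terms cancel, leaving $L_\uparrow=2cD$. Including the known two-body terms [5,10], we find

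$$
\begin{aligned}
I_\downarrow(\omega)&=\frac{C_a}{4\pi^2\omega^{3/2}}-\frac{cD}{2\omega^2}+\cdots,\\
I_\uparrow(\omega)&=\frac{\sum_iC_{v,i}}{2\pi^2\omega^{1/2}}+\frac{C_a+3\sum_iC_{R,i}}{4\pi^2\omega^{3/2}}+\frac{cD}{\omega^2}+\cdots .
\end{aligned}\tag{26}
$$

The omitted terms are $O(\omega^{-5/2})$ up to logarithms. The two $\omega^{-2}$ coefficients have the universal ratio $-2$.

### B. Adiabatic relations

In terms of $\Phi_i$, the parameters $R_i$, $v_i$, and $\Lambda_i$ enter $\mathcal L$ only through

$$
\Phi_i^\dagger(\mathcal E/R_i+1/v_i)\Phi_i-c\ln(\Lambda/\Lambda_i)\,\Phi_i^\dagger\psi_\downarrow^\dagger\psi_\downarrow\Phi_i .
$$

With $E$ now the many-body energy, the Hellmann-Feynman theorem gives

$$
\frac{\partial E}{\partial a_s^{-1}}=-\frac{C_a}{4\pi},\quad
\frac{\partial E}{\partial v_i^{-1}}=-\frac{C_{v,i}}{4\pi},\quad
\frac{\partial E}{\partial R_i^{-1}}=-\frac{C_{R,i}}{4\pi},\quad
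\frac{\partial E}{\partial\ln\Lambda_i}=-cD_{ii},\tag{27}
$$

with no sum on $i$. The last relation is new. The first three hold at fixed $\Lambda_i$.

### C. Pressure relation

Dimensional analysis of the free energy $F$ gives

$$
2F=\Big[2T\partial_T-3V\partial_V+a_s^{-1}\partial_{a_s^{-1}}+\sum_i\big(3v_i^{-1}\partial_{v_i^{-1}}+R_i^{-1}\partial_{R_i^{-1}}+\partial_{\ln\Lambda_i}\big)\Big]F.\tag{28}
$$

Using Eq. (27), we obtain

$$
\mathcal PV=\frac23E+\frac{C_a}{12\pi a_s}+\sum_i\Big(\frac{C_{v,i}}{4\pi v_i}+\frac{C_{R,i}}{12\pi R_i}\Big)+\frac{c}{3}D .\tag{29}
$$

The last term is a scale anomaly. It remains at the double resonance $1/a_s=1/v_i=0$, where it has the same power of $R_i$ as the $C_{R,i}/R_i$ term. One could tie $\Lambda_i$ to $1/R_i$ and hide the anomaly in the derivative with respect to $R_i$. That derivative would then differ from the $C_{R,i}$ measured in Eq. (26).

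The sign of our $C_{R,i}$ term agrees with Ref. [5] and is opposite to that printed in Ref. [10]. As a check, a molecule at rest has $E=-R/v$, $C_v=4\pi R$, and $C_R=-4\pi R^2/v$, for which Eq. (29) correctly gives zero pressure.

### D. Virial theorem

In a harmonic trap $V_T$, the same argument gives

$$
E=2\langle V_T\rangle-\frac{C_a}{8\pi a_s}-\sum_i\Big(\frac{3C_{v,i}}{8\pi v_i}+\frac{C_{R,i}}{8\pi R_i}\Big)-\frac c2D .\tag{30}
$$

Any further short-range length, such as an $s$-wave effective range, adds its usual derivative term to Eqs. (29) and (30). Unlike $\Lambda_i$, such lengths are not required by renormalization at this order.

## VI. Quantum virial expansion

### A. Thermodynamic potential

We consider the normal state of the metastable gas, without deeply bound states. For $R_i\to0$ at fixed $\nu_i$, the molecules form an ideal Bose gas that is independent of the $s$-wave Fermi gas. Hence $D_{ii}=VR_in_{\varphi,i}n_\downarrow$ at leading order, where $n_{\varphi,i}$ and $n_\downarrow$ are the densities. Integrating the last relation in Eq. (27) gives

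$$
\Omega=\Omega_{s\text{-wave}}+\Omega_{\rm Bose}-cV n_\downarrow\sum_iR_i\,n_{\varphi,i}\ln(\Lambda_i\lambda)+O(R),\tag{31}
$$

where $\lambda=\sqrt{2\pi/T}$. The $O(R)$ term is independent of $\Lambda_i$, and we have not calculated it. For $\Lambda_i\sim1/R_i$, the logarithm is the leading correction as $R_i/\lambda\to0$.

At small fugacities $z_\sigma$, we have $n_\downarrow=z_\downarrow/\lambda^3$ and $n_{\varphi,i}=2^{3/2}z_\uparrow^2e^{-\nu_i/T}/\lambda^3$. The coefficient of $z_\uparrow^2z_\downarrow$ in $-\Omega\lambda^3/(TV)$ is therefore

$$
b_{21}=b_{21}^{(s)}+\frac{16\sqrt2}{\Delta}\sum_i\frac{R_i}{\lambda}\,e^{-\nu_i/T}\ln(\Lambda_i\lambda)+O(R/\lambda),\tag{32}
$$

where $b_{21}^{(s)}$ is the pure $s$-wave value. This is the lowest order in fugacity at which the two interactions are coupled dynamically. In the second-order treatment of Refs. [9,10], they are linked only through the chemical potentials.

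### B. Normal-state contacts

Differentiating Eq. (31) shows that spin-down atoms enhance the $p$-wave contact. At fixed small fugacities and to logarithmic accuracy,

$$
\frac{\delta C_{v,i}}{C_{v,i}}=\frac{8}{\Delta}\,R_i\lambda^2n_\downarrow\ln(\Lambda_i\lambda).\tag{33}
$$

Conversely, $p$-wave molecules generate an $s$-wave contact even without free spin-up atoms. Take $a_s<0$ and $\nu_i<0$, with $T,E_F\ll|\nu_i|\ll1/a_s^2$, so that all spin-up atoms are bound. The molecule-atom energy is $Vn_\downarrow\sum_iU_in_{\varphi,i}$, with $U_i$ from Eq. (14). Its derivative with respect to $1/a_s$ gives

$$
C_a=4\pi c\,|a_s|\,D=\frac{64\pi^2}{\Delta}\,|a_s|\,Vn_\downarrow\sum_iR_in_{\varphi,i}.\tag{34}
$$

This is linear in $|a_s|$, whereas the contact of weakly interacting free atoms is quadratic.

Combining Eq. (34) with Eqs. (22) and (26), the angle-averaged spin-down tail and the spin-down rf tail become

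$$
\bar n_\downarrow(q)=\frac{C_a}{q^4}\Big[1-\frac{\gamma}{q|a_s|}+\cdots\Big],\qquad
I_\downarrow(\omega)=\frac{C_a}{4\pi^2\omega^{3/2}}\Big[1-\frac{\pi}{2|a_s|\sqrt\omega}+\cdots\Big],\tag{35}
$$

with $\gamma=\frac{\pi}{2\Delta}\big(\frac{26}{3}\xi-12\big)=2.488$. Both $R_i$ and $\Lambda_i$ have dropped out of the brackets. In this regime the three-body term is the leading correction to Tan's tails, and its relative size is not suppressed by $R_i$.

## VII. Numerical estimates

We evaluate the closed formulas with the $^{40}$K parameters listed in Ref. [10]. For the $z$ orbital, $R=47.19\,a_0$ and $\hbar R/m=3.97\times10^{-12}\ {\rm cm^3/s}$. The laser moves this resonance from $198.8$ G to $201.6$ G, which raises $a_s$ at the resonance from about $600\,a_0$ to about $3000\,a_0$.

Equation (15) gives $K=5.3\times10^{-10}\ {\rm cm^3/s}$. At the dressed resonance, this applies for energies well below $\hbar^2/(ma_s^2)\simeq k_B\times0.5\ \mu$K. Corrections have relative order $|a_{\rm md}|/a_s$. Since $|{\rm Im}\,a_{\rm md}|\simeq340\,a_0$, this ratio is at least $0.1$ with the laser and nearly $0.6$ without it. The dressing is thus needed to approach the universal regime.

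At $T=2.1\ \mu$K, we have $\lambda\simeq3600\,a_0$. For the illustrative choice $\Lambda_z=1/R$ and $\nu_z=0$, the logarithmic term in Eq. (32) is $0.55$. This is comparable in size to $b_{21}^{(s)}=-0.355$ at unitarity [23]. It indicates only the scale of the effect, because $\Lambda_z$ and the nonlogarithmic term are unknown.

Two limits on observing the tails should be noted. The second-order molecule-atom tail, proportional to $a_{\rm md}^2/q^4$, is smaller than the $q^{-5}$ term only for $q\,a_{\rm md}^2\ll R$. Also, if free spin-up atoms are as abundant as molecules, the two-body $s$-wave $q^{-6}$ term exceeds the new term by a factor of order $1/(qR)$ and must be fitted with it. The molecular regime of Eq. (35) avoids the second difficulty.

## VIII. Summary

We have shown that the universal relations of a Fermi gas with coexisting $s$- and $p$-wave interactions require a mixed three-body contact already at first order in the $p$-wave effective range. The single constant $\Delta=7\pi/(2\sqrt3)-4$ fixes the running molecule-atom coupling, the $\omega^{-2}$ rf tails, the thermodynamic anomaly, and the threshold reaction rate. The $q^{-5}$ momentum tails follow in closed form for both spins and all directions. Laser dressing changes the value of the contact but none of these coefficients. The three-body parameters $\Lambda_i$ must come from experiment or a microscopic calculation, and higher orders in $R$ are not treated here.

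## Appendix: Integrals in the momentum tail

Set $q=1$, $k=x$, and $t=\hat{\mathbf k}\cdot\hat{\mathbf q}=2\cos\theta$, with $\pi/3\le\theta\le2\pi/3$. Then $\varepsilon_\pm=1\pm xt+x^2$. For integrands without azimuthal dependence, $4\pi^2\int_{\mathbf k}=\int_{-1}^1dt\int_0^\infty x^2dx$.

Define $G=\int_0^\infty dx/\varepsilon_+$ and $M_n=\int_0^\infty x^ndx/\varepsilon_+^2$. Elementary integration gives

$$
G=\frac{\theta}{\sin\theta},\qquad M_0=M_2=\frac{\theta-\sin\theta\cos\theta}{2\sin^3\theta},\qquad M_1=\frac{\sin\theta-\theta\cos\theta}{2\sin^3\theta}.
$$

The subtracted integral follows by extending $x$ to the whole real line and taking the residue at $x=-e^{-i\theta}$:

$$
\bar M=\int_0^\infty\frac{dx}{x^2}\Big[\frac1{2\varepsilon_+^2}+\frac1{2\varepsilon_-^2}-1\Big]=\frac{\pi\,(1+4\sin^2\theta-8\sin^4\theta)}{4\sin^3\theta}.
$$

With $|dt|=2\sin\theta\,d\theta$, the angular integrals are as follows.

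| Integrand | $tG$ | $M_2$ | $tM_0$ | $M_1$ | $t^2M_1$ | $\bar M$ | $t^2\bar M$ |
|---|---|---|---|---|---|---|---|
| $\int_{-1}^1dt$ | $2\xi-4$ | $\xi$ | $2-\frac43\xi$ | $\frac23\xi$ | $\frac{14}3\xi-8$ | $-2\xi$ | $-\frac12\xi$ |

In units of $1/(4\pi^2)$, these give

$$
{\rm tr}\,P=\int dt\,\bar M=-2\xi,\qquad P_\parallel=\int dt\,t^2\bar M=-\frac\xi2,\qquad Z=\int dt\,(M_2-2tM_0)=\frac{11\xi}{3}-4 .
$$

For $Y$, we change which momentum is held fixed. Let $h$ be rotationally invariant, homogeneous of degree $-6$, and absolutely integrable at fixed $\mathbf k_3$. Then $k_3^3\int_{\mathbf k_1}h$ at fixed $\mathbf k_3$ equals $k_1^3\int_{\mathbf k_2}h$ at fixed $\mathbf k_1$. Both are the same multiple of the coefficient of the scale logarithm in $\int_{\mathbf k_1}\int_{\mathbf k_2}h$.

We apply this to

$$
h=\frac{k_3^2\,\mathbf f(\mathbf k_1)\cdot\mathbf f(\mathbf k_2)}{\varepsilon^2}\qquad\text{and}\qquad h=\frac{[\mathbf k_3\cdot\mathbf f(\mathbf k_1)]\,[\mathbf k_3\cdot\mathbf f(\mathbf k_2)]}{\varepsilon^2}.
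$$

With $k_1=1$, $k_2=x$, and $t=\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2$, the numerators times $x^2$ are $t(\varepsilon+xt)$ and $(1+xt)(t+x)$. In the same units as above,

$$
{\rm tr}\,Y=\int dt\,(tG+t^2M_1)=\frac{20\xi}{3}-12,\qquad
Y_\parallel=\int dt\,\big[2tM_0+(1+t^2)M_1\big]=\frac{8\xi}{3}-4 .
$$

Finally, $P_\perp=({\rm tr}\,P-P_\parallel)/2=-3\xi/4$ and $Y_\perp=({\rm tr}\,Y-Y_\parallel)/2=2\xi-4$.

## References

[1] P. Peng *et al.*, Phys. Rev. A **97**, 012702 (2018).

[2] S. Tan, Ann. Phys. (N.Y.) **323**, 2952, 2971, 2987 (2008).

[3] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[4] S. B. Emmons, D. Kang, and L. Platter, Phys. Rev. A **94**, 043615 (2016).

[5] Z. Yu, J. H. Thywissen, and S. Zhang, Phys. Rev. Lett. **115**, 135304 (2015); **117**, 019901(E) (2016).

[6] S. M. Yoshida and M. Ueda, Phys. Rev. Lett. **115**, 135303 (2015); arXiv:1606.07235.

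[7] S.-G. Peng, X.-J. Liu, and H. Hu, Phys. Rev. A **94**, 063651 (2016).

[8] X. Cui and H. Dong, Phys. Rev. A **94**, 063650 (2016).

[9] F. Qin, X. Cui, and W. Yi, arXiv:1610.00223.

[10] F. Qin, Phys. Rev. A **98**, 053621 (2018), arXiv:1808.03890.

[11] F. Qin and P. Zhang, arXiv:2005.04997.

[12] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).

[13] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011).

[14] F. Werner and X. Leyronas, arXiv:2211.09765; X. Leyronas and F. Werner, arXiv:2608.15324.

[15] C. Heintze *et al.*, arXiv:2612.31312.

[16] P. Naidon, L. Pricoupenko, and C. Schmickler, arXiv:2112.02983.

[17] Y.-H. Chen and C. H. Greene, arXiv:2209.06181.

[18] V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 2 (2007).

[19] M. Hongo and D. T. Son, Phys. Rev. Lett. **128**, 212501 (2022).

[20] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

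[21] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006); Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[22] D. S. Petrov, Phys. Rev. A **67**, 010703(R) (2003).

[23] X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009).
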